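\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\RHom}{RHom}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Sht}{\mathrm{Sht}}
\newcommand{\Zel}{\mathrm{Zel}}
\newcommand{\Dlis}{\mathrm{D}_{\mathrm{lis}}}
\newcommand{\cInd}{\text{\rm c-Ind}}
\newcommand{\Qp}{\mathbb{Q}_{p}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
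\newcommand{\Fl}{\mathcal{F}\ell}

\title{A Direct Proof of Zelevinsky Duality on Basic Local Shimura Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\textbf{Abstract.} Hamann showed that, for a Hodge-Newton reducible basic local Shimura datum, the Zelevinsky involution commutes with taking the part of the cohomology cut out by a supercuspidal representation. We reprove this theorem without any case of the Harris-Viehmann conjecture and without Bernstein-Zelevinsky duality on $\Bun_G$. The first is replaced by the study of one line bundle on the Fargues-Fontaine curve, and the second by one adjunction.
\tableofcontents

\section*{Notation}
\begin{enumerate}
\item The primes $\ell$ and $p$ are distinct, and $\Lambda=\overline{\mathbb{Q}}_{\ell}$. A square root of $p$ in $\Lambda$ is chosen to define half Tate twists.
\item $G\supset B\supset T$ is a quasi-split connected reductive group over $\Qp$ with a Borel pair, and $\Gamma=\mathrm{Gal}(\overline{\mathbb{Q}}_p/\Qp)$. Roots and weights are absolute.
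\item For a dominant cocharacter $\mu$, we write $\tilde{\mu}$ for its $\Gamma$-average, $\mu^{\flat}$ for its class in $\pi_1(G)_{\Gamma}$, and $\mu^{-1}$ for $-w_0\mu$.
\item A class $a$ in the Kottwitz set $B(G)$ has a dominant Newton point $\nu_a$, a Kottwitz invariant $\kappa(a)$ and a $\sigma$-centralizer $J_a$. The subset $B(G,\mu)$ is defined by $\nu_a\leq\tilde{\mu}$ and $\kappa(a)=\mu^{\flat}$.
\item All $v$-stacks, including the stack $\Bun_G$ of $G$-bundles, are taken over $\ast=\Spd\mathbb{C}_p$. Each Fargues-Fontaine curve $X_S$ thus has a marked divisor $\infty$, with local equation $t$. We identify locally profinite sets with their $v$-sheaves.
\item $\cE_a$ is the $G$-bundle attached to $a$, and $j_a:\Bun_G^a\to\Bun_G$ is its Harder-Narasimhan (HN) stratum. For a representation $V$ of $G$, the slopes of the vector bundle $\cE_a(V)$ are the numbers $-\langle\nu_a,\chi\rangle$, where $\chi$ runs over the weights of $V$.
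\item A modification $\cE'\dashrightarrow\cE$ at $\infty$ has type $\lambda$ if, in suitable local trivializations of $\cE$, the completion of $\cE'(V)$ is $\lambda(t)(V\otimes B_{\mathrm{dR}}^+)$ for all $V$. Then $\kappa(\cE')=\kappa(\cE)+\lambda^{\flat}$ \cite[Lemma~3.5.5]{CS}.
\item $\cH(G)$ is the Hecke algebra of $G(\Qp)$ over $\Lambda$. We pass between left and right modules by $g\mapsto g^{-1}$. Derived categories are $\Lambda$-linear stable $\infty$-categories.
\item We call a smooth representation supercuspidal if it is finitely generated and all its proper Jacquet modules vanish. This includes the irreducible supercuspidal representations.
\end{enumerate}

\section{Introduction}
Fix a basic local Shimura datum $(G,b,\mu)$. Thus $\mu$ is a dominant minuscule cocharacter, with reflex field $E$, and $b$ is the basic class in $B(G,\mu)$. The modifications $\cE_b\dashrightarrow\cE_1$ of type $\mu$ form a diamond $\Sht_{\infty}$ over $\mathbb{C}_p$. Its quotients $\Sht_K$ by compact open subgroups $K\subset G(\Qp)$ are the local Shimura varieties \cite{SW}. If $d$ is their dimension, put
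\[ R=R\Gamma_c(G,b,\mu):=\colim_{K}R\Gamma_c(\Sht_{K},\mathbb{Z}_{\ell})\otimes\Lambda[d](\tfrac{d}{2}). \]
This complex has commuting actions of $G(\Qp)$, $J_b(\Qp)$ and the Weil group $W_E$. Given smooth representations $\pi$ of $G(\Qp)$ and $\rho$ of $J_b(\Qp)$, or complexes of them, we form
\[ R[\pi]:=R\otimes^{\mathbb{L}}_{\cH(G)}\pi,\qquad R[\rho]:=R\otimes^{\mathbb{L}}_{\cH(J_b)}\rho. \]
This note concerns the behavior of these complexes under the following duality.

\begin{definition}
For a connected reductive group $J/\Qp$, the derived Zelevinsky involution is
\[ \DD_J(A):=\colim_K e_K\RHom_{J(\Qp)}(A,\cH(J)). \]
Here compactly supported distributions, such as the idempotents $e_K$ of the compact open subgroups, act through the second module structure on $\cH(J)$.
\end{definition}

Fargues \cite{Fa} and Mieda \cite{M} related this involution to the cohomology of the Lubin-Tate and $\mathrm{GSp}_4$ towers by means of formal models. Hamann then obtained the following general statement from the theory of Fargues and Scholze \cite{FS}. Our purpose is to give a simpler proof of it.

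\begin{theorem}[{\cite[Theorem~1.1]{Ham}}]\label{main}
Suppose that $B(G,\mu)$ is Hodge-Newton reducible (Definition~\ref{HN}). If $\pi$ and $\rho$ are supercuspidal representations of $G(\Qp)$ and $J_b(\Qp)$, then
\[ \DD_{J_b}(R[\pi])\simeq R[\DD_G(\pi)]\qquad\text{and}\qquad\DD_G(R[\rho])\simeq R[\DD_{J_b}(\rho)]. \]
The first isomorphism is $J_b(\Qp)\times W_E$-equivariant and the second is $G(\Qp)\times W_E$-equivariant, where $W_E$ acts contragrediently on the left-hand sides.
\end{theorem}

The proof in \cite{Ham} has two halves. The first shows that the Hecke transform of $\pi$ or $\rho$ vanishes on the non-basic strata of $\Bun_G$. It rests on the Hodge-Newton reducible case of the Harris-Viehmann conjecture, due to Gaisin and Imai \cite[Theorem~4.26]{GI}, which computes the cohomology of non-basic shtuka spaces at infinite level. For $\rho$ it also needs the result of Chen, Fargues and Shen \cite[Section~4]{CFS} that reducibility passes to the dual datum. The second half uses the Bernstein-Zelevinsky duality functor on compact sheaves on $\Bun_G$, and the theorem that Hecke operators commute with it. Wu \cite{Wu} has recently extended Theorem~\ref{main} to non-minuscule $\mu$, a case we do not treat. That proof establishes a more general Harris-Viehmann formula, using \cite{HI}, and then follows Hamann's argument.

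We keep Hamann's division into two halves, but prove each directly. To see the idea for the first, take $G=\mathrm{GL}_2$ and $\mu=(1,0)$. An unstable modification of $\cO^2$ has the form $\cO e_1\oplus\cO(-\infty)e_2$ for a basis $e_1,e_2$ of $\Qp^2$. The unipotent group $N(\Qp)$ fixing $e_1$ preserves this bundle and acts trivially on its HN-graded pieces. Computing the Hecke transform of $\pi$ on the unstable stratum therefore begins with taking $N(\Qp)$-coinvariants of $\pi$, and these are zero. In general, we choose a representation $V$ for which the HN-filtration of the modified bundle starts with a line bundle. Reducibility forces this line bundle to have the largest possible degree. It then comes from a $\Qp$-rational line, which plays the role of $\Qp e_1$.

For the second half, the vanishing and the adjunction between Hecke operators give
\[ \RHom_{J_b(\Qp)}(R[\pi],\tau)\simeq\RHom_{G(\Qp)}(\pi,R[\tau]) \]
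for every smooth representation $\tau$ of $J_b(\Qp)$. The first isomorphism of Theorem~\ref{main} is the case $\tau=\cH(J_b)$, and the same argument gives the second.

\begin{remark}
\begin{enumerate}
\item From the sheaf theory of \cite{FS} we use only facts (A)--(D) of Section~2: base change, the description of sheaves on strata, Poincar\'e duality for flag varieties, and the expression of $R$ through Hecke operators. We compute the cohomology of no non-basic space, and we need no finiteness theorem for $R[\pi]$ or $R[\rho]$.
\item The principle that reducible Newton strata are parabolically induced is Boyer's trick \cite{Boy}, developed in \cite{Man,Han,GI}. For strata of flag varieties, see \cite[Lemma~4.3]{Ham2} and \cite[Theorem~1.1]{Wu}. Proposition~\ref{stratum} is a weak form of this principle, and producing a subbundle of slope zero by a degree count is an idea from \cite[Theorem~3.1]{Han}. The saving here is that the weak form suffices, and that the standard Pl\"ucker description of parabolic subgroups reduces it to rank one. We never identify the inducing space or reduce a modification to a Levi subgroup.
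\item The bound in Lemma~\ref{minute} is the ``minute'' condition of G\"ortz, He and Nie, and the lemma is one implication of \cite[Theorem~3.3]{GHN}. The congruence in the proof of Lemma~\ref{slope} is also known; see \cite[Section~2]{GHN}. We include both arguments.
\item Adjunction of Hecke operators is also how Fargues and Scholze prove that they commute with duality \cite[Theorem~IX.2.2]{FS}; we apply it directly to representations. The last displayed formula is close to the comparison of ordinary and compactly supported cohomology in \cite[Theorem~1.5]{Wu}.
\end{enumerate}
\end{remark}

Section~2 contains the whole proof. Section~3 recovers Hamann's consequence for the individual cohomology groups.

\section{Proof of the Main Theorem}
We treat the two isomorphisms together. Let
\[ (c,c',\lambda)=(1,b,\mu)\qquad\text{or}\qquad(c,c',\lambda)=(b,1,\mu^{-1}), \]
and put $H=J_c(\Qp)$ and $H'=J_{c'}(\Qp)$. The map $\kappa$ is a bijection on basic classes \cite[Proposition~5.6]{Kot}, so in both cases $c'$ is the only basic class with invariant $\kappa(c)+\lambda^{\flat}$. We begin by turning the hypothesis into an inequality.

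\begin{definition}\label{HN}
The set $B(G,\mu)$ is Hodge-Newton reducible if each non-basic $a\in B(G,\mu)$ admits a proper standard Levi subgroup $M$, containing the centralizer of $\nu_a$, such that $\tilde{\mu}-\nu_a$ lies in the $\mathbb{Q}$-span of the coroots of $M$.
\end{definition}

This holds under \cite[Definition~2.2]{Ham}, which requires in particular that $\nu_a\leq\tilde{\mu}$ in the dominance order of such an $M$. We assume it from now on.

For a $\Gamma$-orbit $O$ of simple roots, let $M_O$ be the maximal standard Levi subgroup whose simple roots are those outside $O$. Let $\omega_O$ be the sum of the fundamental weights indexed by $O$, taken in the $\mathbb{Q}$-span of the roots. It is $\Gamma$-invariant, integral on all coroots, and zero on the coroots of $M_O$. It is a non-negative combination of simple roots, with positive coefficients on $O$.

\begin{lemma}\label{minute}
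For every $O$, we have $\langle\mu,\omega_O\rangle\leq1$ and $\langle\mu^{-1},\omega_O\rangle\leq1$.
\end{lemma}
\begin{proof}
Since $-w_0$ permutes the $\omega_O$, it is enough to treat $\mu$. Suppose that $\langle\mu,\omega_O\rangle>1$. Choose $\alpha\in O$, and take the basic class of $B(M_O)$ with Kottwitz invariant $\mu-\alpha^{\vee}$. Its Newton point $\nu$ is the average of $\mu-\alpha^{\vee}$ under $\Gamma$ and the Weyl group of $M_O$. Thus $\nu$ vanishes on the simple roots outside $O$ and is constant on $O$. This constant is positive, because
\[ \langle\nu,\omega_O\rangle=\langle\mu,\omega_O\rangle-1>0. \]
So $\nu$ is dominant with centralizer $M_O$. Moreover $\nu\leq\tilde{\mu}$, since the average of $\mu$ is at most $\tilde{\mu}$ and the translates of $\alpha^{\vee}$ being averaged are positive coroots. Our class therefore maps to a non-basic element of $B(G,\mu)$. For this element Definition~\ref{HN} forces $M=M_O$, and hence $\langle\tilde{\mu}-\nu,\omega_O\rangle=0$. But this pairing equals $1$.
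\end{proof}

\begin{lemma}\label{slope}
Let $a\in B(G)$ satisfy $\kappa(a)=\kappa(c')$, and suppose that $\nu_a$ is positive on $O$. Then $\langle\nu_a,\omega_O\rangle\geq\langle\lambda,\omega_O\rangle$.
\end{lemma}
\begin{proof}
As $G$ is quasi-split, $a$ comes from a class of $B(M_O)$ with Newton point $\nu_a$ \cite[Proposition~6.2]{Kot}. The Newton point and the Kottwitz invariant of that class agree in $\pi_1(M_O)_{\Gamma}\otimes\mathbb{Q}$. Pairing with $\omega_O$ gives
\[ \langle\nu_a,\omega_O\rangle\equiv\langle\kappa(a),\omega_O\rangle\pmod{\mathbb{Z}}, \]
and the left side is positive. In the first case it is congruent to $\langle\mu,\omega_O\rangle\leq1$, so it is at least $\langle\mu,\omega_O\rangle$. In the second case $\kappa(a)=0$, so it is at least $1\geq\langle\mu^{-1},\omega_O\rangle$.
\end{proof}

We turn to the geometry. Since $c$ is basic, the automorphism group scheme of $\cE_c$ is the base change of $J_c$ to the curve. Since $\lambda$ is minuscule, the modifications $\cE_x\dashrightarrow\cE_c$ of type $\lambda$ are parametrized by the points $x$ of a flag variety $\Fl$ of $J_{c,\mathbb{C}_p}$ \cite[Proposition~19.4.2]{SW}.

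For any $a$, the stratum $\Bun_G^a$ is the classifying stack of $\mathrm{Aut}(\cE_a)$. The quotient of this group by the automorphisms acting trivially on all HN-graded pieces is $J_a(\Qp)$ \cite[Propositions~III.5.1, III.5.3]{FS}. This gives a map
\[ r_a:\Bun_G^a\to[\ast/J_a(\Qp)]. \]

\begin{proposition}\label{stratum}
Let $a\neq c'$, and suppose that the preimage $Z\subset\Fl$ of $\Bun_G^a$ is non-empty. There are a proper parabolic subgroup $P\subset J_c$, with unipotent radical $N$, and a $P(\Qp)$-stable subsheaf $Y\subset Z$ such that:
\begin{enumerate}
\item $[Z/H]=[Y/P(\Qp)]$;
\item $P(\Qp)$ acts on $Y$ through $\overline{P}:=P(\Qp)/N(\Qp)$, and the composite
\[ [Y/P(\Qp)]\to\Bun_G^a\xrightarrow{r_a}[\ast/J_a(\Qp)] \]
factors through $[Y/\overline{P}]$.
\end{enumerate}
\end{proposition}
\begin{proof}
As $Z$ is non-empty, $\kappa(a)=\kappa(c')$, so $a$ is not basic. Choose an orbit $O$ on which $\nu_a$ is positive, and $n>0$ such that $n\omega_O$ is in the root lattice. Let $V$ be the irreducible representation of $G$ with lowest weight $-n\omega_O$. It is defined over $\Qp$ because $G$ is quasi-split. The center acts trivially on $V$, so $\cE_c(V)=V_c\otimes\cO$ for a $\Qp$-representation $V_c$ of $J_c$, which is a form of $V$.

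(1) Put $m=n\langle\lambda,\omega_O\rangle$, and let $x\in Z(S)$. The least weight of $\lambda$ on $V$ is $-m$, so
\[ \cE_x(V)\subset V_c\otimes\cO(m\infty). \]
Every weight of $V$ other than the lowest exceeds it by a sum of simple roots, at least one of which lies in $O$. Hence the largest slope of $\cE_x(V)$ is $n\langle\nu_a,\omega_O\rangle$, with multiplicity one. The HN-polygon is constant on $S$, so the HN-filtration exists over $X_S$ \cite[Theorem~II.2.19]{FS}. Its first step is a line bundle $\cL_x$, of degree at least $m$ by Lemma~\ref{slope}.

On each geometric fiber, $\cL_x(-m\infty)\to V_c\otimes\cO$ is a non-zero map from a line bundle of non-negative degree to a trivial bundle. That degree must then be zero. Fiberwise semistable bundles of slope zero on $X_S$ are equivalent to pro-\'etale $\Qp$-local systems on $S$ \cite[Corollary~II.2.20]{FS}. Therefore
\begin{equation}\label{line}
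\cL_x=L_x\otimes\cO(m\infty)
\end{equation}
for a $\Qp$-line $L_x\subset V_c$ varying continuously over $|S|$. The map $x\mapsto L_x$ is functorial in $S$ and $H$-equivariant.

Suppose that $x$ is a geometric point. Over the function field of the schematic curve, $\cE_x$ and $\cE_c$ agree. There the HN-filtrations of all the vector bundles associated with $\cE_x$ are defined by a conjugate of $\nu_a$. Their common stabilizer is thus a parabolic subgroup $P_x^{\mathrm{HN}}$ of $J_c$ over this field, whose unipotent radical acts trivially on the graded pieces. By \eqref{line}, $P_x^{\mathrm{HN}}$ stabilizes $L_x$. So $L_x$ lies in the orbit of highest weight lines in $\mathbb{P}(V_c)$.

Fix a $\Qp$-rational line $L$ in this orbit. Its stabilizer $P$ is a proper parabolic subgroup of $J_c$, and the rational points of the orbit are $H/P(\Qp)$ \cite[Proposition~20.5]{Bor}. We have constructed an $H$-equivariant map $Z\to H/P(\Qp)$. Its fiber $Y$ over $L$ satisfies (1).

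(2) Let $x$ be a geometric point of $Y$ with untilt $C$. We first show that $N$ fixes $x$. Identify $B_{\mathrm{dR}}^+(C)$ with $C[[t]]$ as a $\overline{\mathbb{Q}}_p$-algebra. As $\lambda$ is minuscule, $x$ is the coset $\lambda_x(t)J_c(C[[t]])$ for a cocharacter $\lambda_x$ of $J_{c,C}$ in the class of $\lambda$. Its stabilizer in $J_{c,C}$ is the parabolic subgroup $Q_x$ given by the non-positive weights of $\lambda_x$. Any two parabolic subgroups share a maximal torus. After conjugating $\lambda_x$ by $Q_x(C)$, we may therefore assume that it factors through a maximal torus of $P_C$.

Let $\chi$ be the weight of this torus on $L$. By \eqref{line}, we have $t^{-m}L\subset\lambda_x(t)(V_c\otimes C[[t]])$, that is, $\langle\lambda_x,\chi\rangle\leq-m$. So $\chi$ minimizes $\lambda_x$ among the weights of $V_c$. If $\beta$ is a root of $N$, then $\langle\beta^{\vee},\chi\rangle>0$, because $P$ is the stabilizer of the highest weight line $L$. The reflection $\chi-\langle\beta^{\vee},\chi\rangle\beta$ is also a weight, so minimality gives $\langle\lambda_x,\beta\rangle\leq0$. Thus $N_C\subset Q_x$.

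It follows that $N(\Qp)$ acts on $\cE_x$ by automorphisms. Over the function field we have $P_x^{\mathrm{HN}}\subset P$, so $N$ lies in the unipotent radical of $P_x^{\mathrm{HN}}$. These automorphisms are therefore trivial on the HN-graded pieces at the generic point, and hence everywhere.

Now let $\widetilde{Y}\to Y$ be the $P(\Qp)$-equivariant $J_a(\Qp)$-torsor defined by $r_a$. We have shown that $N(\Qp)$ fixes every geometric point of $\widetilde{Y}$. As $\widetilde{Y}$ is separated, $N(\Qp)$ acts trivially on it. So the torsor is $\overline{P}$-equivariant, which proves (2).
\end{proof}

To pass to cohomology we use four general facts about solid $\Lambda$-sheaves and the subcategories $\Dlis$ of lisse sheaves. None of them involves supercuspidality or Hodge-Newton reducibility.

\begin{enumerate}
\item[(A)] For any map $f$ of small $v$-stacks, $f^*$ has a left adjoint $f_{\natural}$, which satisfies arbitrary base change and the projection formula \cite[Proposition~VII.3.1]{FS}. For the open immersions $j_1$ and $j_b$ we write it as $j_{1!}$ and $j_{b!}$. If $U$ is a locally pro-$p$ group and $f:[\ast/U]\to\ast$, then $f_{\natural}$ sends a smooth representation to its derived coinvariants. (It suffices to check this on $\cInd_K^U\Lambda$ for $K$ open and pro-$p$, where it says that $[\ast/K]$ has the $\ell$-adic homology of a point.)

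\item[(B)] Pullback along $r_a$ identifies the derived category of smooth $J_a(\Qp)$-representations with $\Dlis(\Bun_G^a,\Lambda)$. A lisse sheaf on $\Bun_G$ that vanishes on every stratum is zero \cite[Propositions~VII.7.1, VII.7.3]{FS}.

\item[(C)] On the stack of modifications $\cE'\dashrightarrow\cE$ of type $\mu$, let $h$ and $h'$ be the maps to $\Bun_G$ given by $\cE$ and $\cE'$. Both are fibrations in flag varieties of dimension $d$. The Hecke operators
\[ T_{\mu^{-1}}=h'_{\natural}h^*[-d](-\tfrac d2),\qquad T_{\mu}=h_{\natural}h'^*[-d](-\tfrac d2) \]
preserve $\Dlis$ \cite[Section~IX.2]{FS}. Poincar\'e duality \cite[Proposition~VII.3.5]{FS} gives $h_{\natural}\simeq h_*[2d](d)$, and likewise for $h'$. So each operator is right adjoint to the other. The correspondence and its Poincar\'e duality descend to $[\Spd\mathbb{C}_p/W_E]$. Hence $W_E$ acts on both operators, and
\[ \RHom(T_{\lambda^{-1}}A,A')\simeq\RHom(A,T_{\lambda}A') \]
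is $W_E$-equivariant, with the contragredient action on the left.

\item[(D)] There are $W_E$-equivariant isomorphisms
\[ j_b^*T_{\mu^{-1}}j_{1!}\pi\simeq R[\pi],\qquad j_1^*T_{\mu}j_{b!}\rho\simeq R[\rho], \]
natural in arbitrary smooth representations $\pi$ and $\rho$ \cite[Section~IX.3]{FS}. (The first is proved there for $\pi=\cInd_K^{G(\Qp)}\Lambda$, and extends by colimits. By (A), the complexes $(j_1^*T_{\mu}j_{b!}\rho)\otimes^{\mathbb{L}}_{\cH(G)}\pi$ and $(j_b^*T_{\mu^{-1}}j_{1!}\pi)\otimes^{\mathbb{L}}_{\cH(J_b)}\rho$ are both the homology of $[\Sht_{\infty}/G(\Qp)\times J_b(\Qp)]$ with coefficients in $(\pi\boxtimes\rho)[-d](-\frac d2)$. Taking $\pi=\cH(G)$ gives the second.)
\end{enumerate}

For the rest of this section, $\pi$ denotes a supercuspidal representation of $H$, in either of the two cases.

\begin{corollary}\label{support}
There is a $W_E$-equivariant isomorphism $j_{c'!}R[\pi]\simeq T_{\lambda^{-1}}j_{c!}\pi$.
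\end{corollary}
\begin{proof}
By (D), the counit of $(j_{c'!},j_{c'}^*)$ is an equivariant map from the left side to the right. By (B), it is an isomorphism provided that $j_a^*T_{\lambda^{-1}}j_{c!}\pi=0$ for all $a\neq c'$. By base change, this restriction is a shift and twist of $g_{\natural}f^*\pi$, where
\[ [\ast/H]\xleftarrow{\ f\ }[Z/H]\xrightarrow{\ g\ }\Bun_G^a \]
and $Z\subset\Fl$ is the preimage of $\Bun_G^a$. We may assume that $Z$ is non-empty. By (B) we can write $g_{\natural}f^*\pi=r_a^*\tau$, so that
\[ \mathrm{End}(g_{\natural}f^*\pi)=\mathrm{Hom}((r_ag)_{\natural}f^*\pi,\tau). \]
It is therefore enough to show that $(r_ag)_{\natural}f^*\pi=0$.

By Proposition~\ref{stratum}, $r_ag$ factors through the map $u:[Y/P(\Qp)]\to[Y/\overline{P}]$. This is a base change of $v:[\ast/P(\Qp)]\to[\ast/\overline{P}]$, so $u_{\natural}f^*\pi$ is a pullback of $v_{\natural}(\pi|_{P(\Qp)})$. By (A), the pullback of the latter to the cover $\ast$ of $[\ast/\overline{P}]$ is the complex of derived $N(\Qp)$-coinvariants of $\pi$. The Jacquet functor is exact and $\pi$ is supercuspidal, so this complex is zero.
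\end{proof}

The two cases of the next statement are the two assertions of Theorem~\ref{main}.

\begin{theorem}
There is an $H'\times W_E$-equivariant isomorphism $\DD_{J_{c'}}(R[\pi])\simeq R[\DD_{J_c}(\pi)]$.
\end{theorem}
\begin{proof}
For any smooth representation $\tau$ of $H'$, we have
\begin{align*}
\RHom_{H'}(R[\pi],\tau)&\simeq\RHom(j_{c'!}R[\pi],j_{c'!}\tau)&&\text{as $j_{c'}$ is an open immersion,}\\
&\simeq\RHom(T_{\lambda^{-1}}j_{c!}\pi,j_{c'!}\tau)&&\text{by Corollary~\ref{support},}\\
&\simeq\RHom_H(\pi,j_c^*T_{\lambda}j_{c'!}\tau)&&\text{by (C),}\\
&\simeq\RHom_H(\pi,R[\tau])&&\text{by (D).}
\end{align*}
These isomorphisms are $W_E$-equivariant and natural in $\tau$. Take $\tau=\cH(J_{c'})$, so that $R[\tau]=R$. Compactly supported distributions on $H'$ act by endomorphisms of $\tau$ through its second module structure, and this induces their given action on $R$. By naturality, we obtain
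\[ \RHom_{H'}(R[\pi],\cH(J_{c'}))\simeq\RHom_H(\pi,R), \]
compatibly with these distributions and with $W_E$.

Next, consider the evaluation map
\[ R\otimes^{\mathbb{L}}_{\cH(J_c)}\DD_{J_c}(A)\to\RHom_H(A,R). \]
It is natural in $R$, so it respects the same actions. It is an isomorphism for $A=\cInd_K^H\Lambda$, where both sides are $R^K$, and hence for every bounded complex $A$ of finitely generated projectives. The representation $\pi$ has a resolution of this kind, since the category of smooth $H$-representations is noetherian and has finite cohomological dimension \cite{Ber}. Thus
\[ \RHom_{H'}(R[\pi],\cH(J_{c'}))\simeq R[\DD_{J_c}(\pi)]. \]
Finally, apply $\colim_Ke_K$ over compact open subgroups $K\subset H'$. The left side becomes $\DD_{J_{c'}}(R[\pi])$. The right side is already smooth, so it does not change.
\end{proof}

\section{Applications}
We close by recalling, following \cite[Section~3]{Ham}, what Theorem~\ref{main} says in each degree. Let $J$ be $G$ or $J_b$, and let $r$ be the split rank of its center. For a Bernstein component $\mathfrak{s}$ of $J(\Qp)$ with cuspidal support on a Levi subgroup $M$, define $i(\mathfrak{s})$ so that $i(\mathfrak{s})+r$ is the split rank of the center of $M$. A star denotes the contragredient.

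If $\tau$ has finite length and lies in $\mathfrak{s}$, then $\DD_J(\tau)=\Zel(\tau)[-i(\mathfrak{s})-r]$ for a representation $\Zel(\tau)$ in $\mathfrak{s}^*$. The functor $\Zel$ is an exact contravariant involution on representations of finite length, and $\Zel(\tau)\simeq\tau^*$ if $\tau$ is irreducible and supercuspidal (\cite{Ber}, \cite[Theorem~III.3.1]{SS}).

\begin{corollary}[{cf.\ \cite[Theorem~1.2]{Ham}}]
Suppose that $B(G,\mu)$ is Hodge-Newton reducible, and let $\pi$ be an irreducible supercuspidal representation of $G(\Qp)$. For each Bernstein component $\mathfrak{s}$ of $J_b(\Qp)$ and each integer $q$, there is a $J_b(\Qp)\times W_E$-equivariant isomorphism
\[ \Zel\bigl(H^q(R[\pi])_{\mathfrak{s}}\bigr)\simeq H^{i(\mathfrak{s})-q}(R[\pi^*])_{\mathfrak{s}^*}, \]
with $W_E$ acting contragrediently on the left. The same holds with $G$ and $J_b$ exchanged.
\end{corollary}
\begin{proof}
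The complex $R[\pi]$ is bounded, with cohomology of finite length \cite[Section~IX.3]{FS}. So the cohomology of $\DD_{J_b}(R[\pi]_{\mathfrak{s}})$ in degree $i(\mathfrak{s})+r-q$ is $\Zel(H^q(R[\pi])_{\mathfrak{s}})$. By Theorem~\ref{main}, this dual complex is $R[\pi^*]_{\mathfrak{s}^*}[-r]$, which gives the claim. The other case is identical.
\end{proof}

\end{document}
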